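\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Osb}{\overline{\Omega^*}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp Convergence of Parabolic Optimal Transport]{Sharp Exponential Convergence of Parabolic Optimal Transport from Arbitrary Initial Data}
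\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K96, 49Q22, 47H20}

\begin{abstract}
We prove that the parabolic optimal transport flow converges exponentially in the uniform norm, with constants that depend only on the source measure and on two derivatives of the cost. No derivative bound on the solution, convexity of the domains, twist condition or Ma-Trudinger-Wang condition is required, and the compactly supported target measure and the $c$-convex initial potential are arbitrary. In this generality the flow is a contraction semigroup extending the classical one. For a log-concave source we obtain a dimension-free rate with the best possible constant. When the stationary solution is regular, we show that the optimal rate is the first positive eigenvalue of the linearized problem, and we identify the leading term of every solution.
\end{abstract}

\maketitle

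\section{Introduction}

Let $\Omega,\Omega^*\subset\R^n$ be bounded domains carrying probability measures $\mu=\rho\,dx$ and $\eta=\rho^*dy$. Optimal transport asks for a coupling of $\mu$ and $\eta$ that maximizes the integral of a cost function $c$. For a twisted cost, this coupling is induced by a map $T$, which is recovered from a \emph{Kantorovich potential} $u$ through $\nabla u(x)=\nabla_xc(x,T(x))$. Writing $W=D^2u-D^2_xc(x,T)$, one can look for $u$ as the long-time limit of the flow
\begin{equation}\label{PDE}
\begin{cases}
\partial_tu=\log\det W-\log\Big(|\det D^2_{x,y}c(x,T)|\,\dfrac{\rho(x)}{\rho^*(T)}\Big),& x\in\Omega,\ t>0,\\
T(\Omega,t)=\Omega^*,& t>0,\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
Abedin and Kitagawa \cite[Theorem 1.1]{AK} consider a bi-twisted cost and smooth domains that are $c$- and $c^*$-convex. They show that if a solution $u\in C^4_xC^3_t$ converges uniformly to a stationary solution $u^\infty$ and
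\begin{equation}\label{K}
\|u\|_{C^4_xC^2_t(\Ob\times[0,\infty))}+\|c\|_{C^4}\le\mathcal K,
\end{equation}
then the convergence is exponential, at an unspecified rate depending on $\mathcal K$. The bound \eqref{K} is available under the Ma-Trudinger-Wang (MTW) condition, for uniformly $c$- and $c^*$-convex domains, smooth densities, and smooth initial data that already satisfy the boundary condition.

The purpose of this paper is to remove these hypotheses and to find the optimal rate. We let $\eta$ be any probability measure whose support $\Y$ is a compact metric space, and assume only the following.
\begin{itemize}
\item[(H1)] $\Omega$ is a bounded John domain (for instance, a Lipschitz domain) and $\Lambda^{-1}\le\rho\le\Lambda$.
\item[(H2)] $c$, $\nabla_xc$, $D_x^2c$ are continuous on $\Ob\times\Y$, with $|\nabla_xc|\le L$ and $D_x^2c\ge-\kappa I$, where $\kappa\ge0$.
\end{itemize}
Classical solutions need not exist in this setting. We will show that the implicit Euler scheme for \eqref{PDE} nevertheless converges, and we call its limit the \emph{weak solution} (Definition \ref{def:weak}). Throughout, $\|\cdot\|$ is the uniform norm.

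\begin{Theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. For every $c$-convex $u_0$, the weak solution $u$ exists for all time, and there is a Kantorovich potential $u^\infty$ for $(\mu,\eta)$ such that
\begin{equation}\label{main}
\begin{aligned}
\|u(t)-u^\infty\|&\le Ce^{-\sigma t}&&\text{for all }t\ge0,\\
\|u(t)-u(s)\|&\le C(t-s)e^{-\sigma s}&&\text{for all }t\ge s\ge t_0.
\end{aligned}
\end{equation}
The constants $C,\sigma,t_0>0$ depend only on $\Omega,\Lambda,L,\kappa$.

Suppose in addition that $\Omega$ is convex, $\rho$ is log-concave, and $D>0$ satisfies
\begin{equation}\label{D}
\langle\nabla_xc(x_1,y_1)-\nabla_xc(x_0,y_0),x_1-x_0\rangle+\kappa|x_1-x_0|^2\le D\qquad\forall x_i\in\Omega,\ y_i\in\Y.
\end{equation}
Then \eqref{main} holds with $\sigma=4/D$, and with $C,t_0$ depending also on $D$. In no dimension can the constant $4$ be increased.
\end{Theorem}

For $c=\langle x,y\rangle$, the second part gives the rate $4/(\operatorname{diam}\Omega\cdot\operatorname{diam}\Y)$.

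When the limit is smooth we can find the exact rate, still with no assumption on the solution. Call $u^\infty$ \emph{regular} if, for some $\alpha\in(0,1)$,
\begin{itemize}
\item $\Omega,\Omega^*$ are smooth, $\Y=\Osb$, $\rho\in C^{1,\alpha}(\Ob)$, and $c\in C^4(\Ob\times\Osb)$ has $\det D^2_{x,y}c\ne0$;
\item $u^\infty\in C^{3,\alpha}(\Ob)$, and its contact set (Section \ref{sec:basic}) is the graph of a $C^1$ diffeomorphism $T^\infty:\Ob\to\Osb$.
\end{itemize}
The matrix $W_\infty=D^2u^\infty-D^2_xc(x,T^\infty)=D^2_{x,y}c\,DT^\infty$ is then positive definite. Let $\nu$ be the outer normal to $\Omega$, and let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of
\begin{equation}\label{eigen}
-\dv(\rho W_\infty^{-1}\nabla\varphi)=\lambda\rho\varphi\ \text{ in }\Omega,\qquad\langle W_\infty^{-1}\nabla\varphi,\nu\rangle=0\ \text{ on }\partial\Omega.
\end{equation}

\begin{Theorem}\label{thm:exact}
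Assume \textup{(H1)}, \textup{(H2)}, and that the Kantorovich potential is regular. Then \eqref{main} holds with $\sigma=\lambda_1$ and with $C,t_0$ independent of $u_0$. For every $c$-convex $u_0$ the limit
\[
\lim_{t\to\infty}e^{\lambda_1t}\big(u(t)-u^\infty\big)
\]
exists in $L^2(\mu)$ and lies in the $\lambda_1$-eigenspace of \eqref{eigen}. It is nonzero for some $u_0$, so the rate $\lambda_1$ is optimal.
\end{Theorem}

These results apply to classical solutions (Definition \ref{def:classical}) as follows.

\begin{Corollary}\label{cor}
If $\Omega^*$ is $c^*$-convex with respect to $\Omega$, every classical solution of \eqref{PDE} satisfies \eqref{main}, with the constants of Theorem \ref{thm:main}, for as long as it exists. If moreover it is global, \eqref{K} holds and $\rho\in C^{1,\alpha}(\Ob)$, then its limit is regular and Theorem \ref{thm:exact} applies.
\end{Corollary}

\begin{proof}
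The first claim follows from Lemma \ref{lem:classical} below. Under \eqref{K} we have $u^\infty\in C^{3,1}(\Ob)$ and $u(t)\to u^\infty$ in $C^3(\Ob)$. Also $W$ is bounded above, and by \eqref{PDE} its determinant is bounded away from zero. So the maps $T(\cdot,t)$ are uniformly bi-Lipschitz, their limit $T^\infty$ is a diffeomorphism, and $W_\infty>0$. The first half of the proof of Lemma \ref{lem:classical} shows that the contact set of $u^\infty$ is the graph of $T^\infty$.
\end{proof}

Global classical solutions of \eqref{PDE} were constructed under MTW conditions by Kitagawa \cite{Kit} on domains, and by Kim, Streets, and Warren \cite{KSW} on closed manifolds. See \cite{AK2} for costs close to MTW costs, and \cite{BWW} for a geometric generalization of \cite{KSW}. Exponential convergence is derived in \cite{KSW,AK,BWW} from Harnack inequalities, which rest on a priori estimates for the solution. Berman \cite{Ber} and Deb, Kim, Pal, and Schiebinger \cite{DKPS} showed that smooth solutions of the flow are scaling limits of the Sinkhorn algorithm, and \cite{DKPS} obtains entropy decay assuming Hessian bounds along the flow. Wang \cite{Wang} identified the corresponding limit for two finitely supported measures.

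The closest result without regularity assumptions concerns the Sinkhorn algorithm at a fixed regularization $\e>0$. For semiconvex costs on convex domains, Chizat, Delalande, and Va\v{s}kevi\v{c}ius \cite{CDV} prove that the dual objective gap contracts by a factor $1-\Theta(\e^2)$ per step. This improves to $1-\Theta(\e)$ after an unspecified number of steps, or from the start in certain log-concave cases. Their tool is the strong convexity of the Kantorovich functional, developed in \cite{DM} and extended to John domains in \cite{LM,KLM}. The $L^2$ version of our Proposition \ref{prop:sobolev} is a form of that convexity. What we add to it is a gain of integrability, which leads to uniform estimates with no loss in the rate, and the optimal constants.

Our approach is suggested by the equation $\rho\,\partial_th=\dv(\rho W^{-1}\nabla h)$, satisfied by $h=e^{\partial_tu}$ along a smooth solution (cf.\ \cite{DKPS}). Although $W$ may degenerate, it is a bounded perturbation of the Hessian of a Lipschitz function. One integration by parts shows that this suffices for the form $\int\langle W^{-1}\nabla f,\nabla f\rangle d\mu$ to satisfy a Sobolev inequality. The iteration of Nash and Moser \cite{Nash,Moser} then takes the place of the Harnack inequality. We carry this out on the continuous-time Sinkhorn flow of \cite{KHK}, whose Dirichlet form was studied in \cite{SS}, and let the regularization tend to zero.

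It is pointed out in \cite{AK} that finding admissible initial data is an obstacle to using \eqref{PDE} numerically. For weak solutions this difficulty does not arise: one may take $u_0=c(\cdot,y_0)$ for any $y_0\in\Y$. We make no claim that weak solutions become smooth.

In Section \ref{sec:prelim} we construct weak solutions and compare them with classical ones. Section \ref{sec:ineq} contains the functional inequalities. We prove Theorem \ref{thm:main} in Section \ref{sec:exp} and Theorem \ref{thm:exact} in Section \ref{sec:exact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notions from Optimal Transport}\label{sec:basic}
Put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Recall that $\Omega$ is a John domain if there are $x_*\in\Omega$ and $\delta>0$ such that every point of $\Omega$ is joined to $x_*$ by a unit speed curve $\gamma$ in $\Omega$ with $d(\gamma(s))\ge\delta s$.

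For $\psi\in C(\Y)$ and $u\in C(\Ob)$, define
\[
\psi^c(x)=\max_{y\in\Y}\,[c(x,y)-\psi(y)],\qquad u^c(y)=\max_{x\in\Ob}\,[c(x,y)-u(x)].
\]
Functions of either form are called \emph{$c$-convex}. On $c$-convex functions the two transforms are mutually inverse, order-reversing isometries. A $c$-convex function on $\Ob$ has oscillation at most $C(\Omega)L$. The \emph{contact set} of $\psi$, or of $\psi^c$ when $\psi$ is $c$-convex, is
\[
\Gamma_\psi=\{(x,y)\in\Ob\times\Y:\ \psi^c(x)+\psi(y)=c(x,y)\}.
\]
By Kantorovich duality \cite[Theorem 5.10]{Vil}, the functional $J(\psi)=\int\psi^cd\mu+\int\psi\,d\eta$ has a minimizer. Moreover, $\psi$ is a minimizer if and only if some coupling of $\mu$ and $\eta$ is supported in $\Gamma_\psi$, and then every optimal coupling is. In this case $u=\psi^c$ is a Kantorovich potential. It is unique up to a constant, because $\Omega$ is connected and $\nabla u(x)=\nabla_xc(x,y)$ almost everywhere with respect to a fixed optimal coupling.

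\subsection{The Regularized Equation}
For $\e>0$ and $\psi\in C(\Y)$, set
\[
u_\e[\psi](x)=\e\log\int e^{(c(x,y)-\psi(y))/\e}d\eta(y),\qquad F_\e\psi(y)=\e\log\int e^{(c(x,y)-u_\e[\psi](x))/\e}d\mu(x),
\]
and $\A_\e\psi=(F_\e\psi-\psi)/\e$. The map $F_\e$ is one step of the Sinkhorn algorithm. Both $u_\e[\cdot]$ and $F_\e$ are nonexpansive, and $|F_\e\psi(y)-F_\e\psi(y')|\le\max_x|c(x,y)-c(x,y')|$. Since $\eta$ has full support, $u_\e[\psi]\to\psi^c$ uniformly as $\e\to0$. We associate with $\psi$ the probability measures
\begin{equation}\label{plan}
p_x=e^{(c(x,\cdot)-u_\e[\psi](x)-\psi)/\e}\,\eta,\qquad\pi=\mu(dx)\,p_x(dy),\qquad m=\int p_x\,d\mu(x)=e^{\A_\e\psi}\eta.
\end{equation}
The entropy of $\pi$ relative to $\mu\otimes\eta$ is nonnegative, that is,
\begin{equation}\label{entropy}
\int c\,d\pi\ge\int u_\e[\psi]\,d\mu+\int\psi\,dm.
\end{equation}
For $\tau>0$, the equation $\psi-\tau\A_\e\psi=f$ is equivalent to
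\begin{equation}\label{fixed}
\psi=\frac{\e f+\tau F_\e\psi}{\e+\tau}.
\end{equation}
By the contraction principle it has a unique solution $R^\e_\tau f$, and $R^\e_\tau$ is nonexpansive on $C(\Y)$.

\subsection{Weak Solutions of the Parabolic Problem}
In terms of $\psi=u^c$, equation \eqref{PDE} says that $T_\#\mu=e^{\partial_t\psi}\eta$. We therefore define
\[
\A=\big\{(\psi,q)\in C(\Y)^2:\ \text{some coupling of $\mu$ and $e^q\eta$ is supported in }\Gamma_\psi\big\}.
\]
In particular $\int e^qd\eta=1$ for $(\psi,q)\in\A$, and $(\psi,0)\in\A$ exactly when $\psi$ minimizes $J$.

\begin{Lemma}\label{lem:resolvent}
For $\tau>0$ and $f\in C(\Y)$ there is a unique $\psi=R_\tau f$ with $(\psi,(\psi-f)/\tau)\in\A$. Moreover $R^\e_\tau f\to R_\tau f$ uniformly as $\e\to0$, and
\begin{equation}\label{comparison}
\max(R_\tau f_1-R_\tau f_2)\le\max(f_1-f_2).
\end{equation}
The closure of the domain of $\A$ is the set of $c$-convex functions on $\Y$.
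\end{Lemma}

\begin{proof}
Let $(\psi_i,q_i)\in\A$, $f_i=\psi_i-\tau q_i$, and $\phi=\psi_1-\psi_2$. If $(x,y)\in\Gamma_{\psi_1}$ and $(x,y')\in\Gamma_{\psi_2}$, adding the two maximality conditions gives $\phi(y')\ge\phi(y)$. For $s<\max\phi$, let $E=\{\phi\ge s\}$ and let $K$ be the projection of $\Gamma_{\psi_1}\cap(\Ob\times E)$ to $\Ob$. Then
\[
\int_Ee^{q_1}d\eta\le\mu(K)\le\int_Ee^{q_2}d\eta.
\]
As $\eta(E)>0$, some $y\in E$ has $q_1(y)\le q_2(y)$, whence $s\le(f_1-f_2)(y)$. This proves uniqueness and \eqref{comparison}.

By \eqref{fixed}, the functions $\psi_\e=R_\tau^\e f$ are equicontinuous and have bounded oscillation. They are bounded because $\int e^{(\psi_\e-f)/\tau}d\eta=1$. Along a subsequence, $\psi_\e\to\psi$ and $u_\e[\psi_\e]\to\psi^c$ uniformly, and the measures $\pi$ in \eqref{plan} converge weakly to a coupling of $\mu$ and $e^{(\psi-f)/\tau}\eta$. Their densities tend to zero locally uniformly off $\Gamma_\psi$, so the limit is supported in $\Gamma_\psi$. This proves existence, and by uniqueness the whole family converges.

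If $(\psi,q)\in\A$, the compact set $\Gamma_\psi$ projects onto $\Y$, so $\psi=\psi^{cc}$. Conversely, let $f$ be $c$-convex, $\psi_\tau=R_\tau f$, and $q_\tau=(\psi_\tau-f)/\tau$. The $\psi_\tau$ are $c$-convex and $\int e^{q_\tau}d\eta=1$. Hence they are precompact, and any limit point $\psi$ as $\tau\to0$ is $c$-convex with $\psi\le f$. Integrating $c\le f^c+f$ against the coupling for $(\psi_\tau,q_\tau)$ gives
\[
\int\psi_\tau^c\,d\mu\le\int f^cd\mu-\tau\int q_\tau e^{q_\tau}d\eta\le\int f^cd\mu.
\]
Since $\psi^c\ge f^c$, we get $\psi^c=f^c$, and so $\psi=f$.
\end{proof}

We use the theorem of Crandall and Liggett \cite[Theorem I and its proof]{CL} in the following form. Let $\A$ be a multivalued operator on a Banach space whose resolvents $R_\tau=(I-\tau\A)^{-1}$, $\tau>0$, are everywhere defined and nonexpansive. Then $S_t=\lim_{k\to\infty}R_{t/k}^k$ exists on the closure of its domain and is a strongly continuous semigroup of nonexpansive maps. Moreover,
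\begin{equation}\label{CL}
\|S_t\psi-R_{t/k}^k\psi\|\le2tk^{-1/2}\|q\|\qquad\text{for }(\psi,q)\in\A.
\end{equation}
The theorem applies both to our $\A$ and to $\A_\e$.

\begin{Definition}\label{def:weak}
The \emph{weak solution} of \eqref{PDE} with $c$-convex initial datum $u_0$ is $u(t)=\psi(t)^c$, where $\psi(t)=S_t(u_0^c)$.
\end{Definition}

Kantorovich potentials are stationary. By \eqref{comparison}, the maximum of the difference of two weak solutions is nonincreasing. Also, \emph{every $C^1$ curve in $C(\Y)$ with $(\psi,\partial_t\psi)\in\A$ is an orbit of $S_t$}. Indeed, such a curve satisfies $\psi(t+\tau)=R_\tau(\psi(t)+o(\tau))$ locally uniformly in $t$, so $\|\psi(t)-R_{t/k}^k\psi(0)\|\to0$. The same holds for $\A_\e$.

\begin{Lemma}\label{lem:approx}
Let $(\psi_0,q_0)\in\A$, and let $\psi_\e$ solve $\partial_t\psi_\e=\A_\e\psi_\e$ with $\psi_\e(0)=R_1^\e(\psi_0-q_0)$. Put $q_\e=\partial_t\psi_\e$ and $u_\e=u_\e[\psi_\e]$. Then $\|q_\e(t)\|\le\|q_\e(0)\|$ and $q_\e(0)\to q_0$ uniformly. Furthermore $\psi_\e(t)\to S_t\psi_0$ and $u_\e(t)\to(S_t\psi_0)^c$, uniformly in space and on bounded time intervals.
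\end{Lemma}

\begin{proof}
The map $\A_\e$ is smooth and globally Lipschitz on $C(\Y)$, so $\psi_\e$ is global and smooth in $t$. Its speed is nonincreasing because the flow is nonexpansive. Lemma \ref{lem:resolvent} gives $\psi_\e(0)\to\psi_0$, hence $q_\e(0)=\psi_\e(0)-\psi_0+q_0\to q_0$. It also gives $(R^\e_{t/k})^k\psi_\e(0)\to R_{t/k}^k\psi_0$ for fixed $k$ and $t$. Applying \eqref{CL} to both operators yields convergence for each $t$. The speed bound makes it locally uniform, and the convergence of $u_\e$ follows.
\end{proof}

\subsection{Classical Solutions}
\begin{Definition}\label{def:classical}
Let $\Omega,\Omega^*$ be smooth, let $\rho,\rho^*$ be bounded away from $0$ and $\infty$, and let $c\in C^2(\Ob\times\Osb)$ be such that each map $y\mapsto\nabla_xc(x,y)$ is a diffeomorphism. A \emph{classical solution} is a solution $u\in C^2_xC^1_t$ of \eqref{PDE}, up to the boundary, for which $W>0$ and each $T(\cdot,t):\Ob\to\Osb$ is a diffeomorphism.
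\end{Definition}

These properties are part of the setting of \cite[Section 2]{AK}. Recall that $\Omega^*$ is $c^*$-convex with respect to $\Omega$ if all the sets $\nabla_xc(x,\Osb)$ are convex.

\begin{Lemma}\label{lem:classical}
If $\Omega^*$ is $c^*$-convex with respect to $\Omega$, every classical solution is a weak solution.
\end{Lemma}

\begin{proof}
Fix $t$ and $y\in\Osb$, and let $x$ maximize $c(\cdot,y)-u$ over $\Ob$. We claim that $y=T(x)$. This is clear if $x\in\Omega$. If $x\in\partial\Omega$, then $\nabla_xc(x,y)-\nabla u(x)=a\nu$ with $a\ge0$. The map $z\mapsto\nabla_xc(x,T(z))$ is a diffeomorphism of $\Ob$ onto the convex set $\nabla_xc(x,\Osb)$, with differential $W$ at $z=x$. Thus $W^{-1}\nu$ is an outer normal to this set at $\nabla u(x)$. Convexity gives $a\langle\nu,W^{-1}\nu\rangle\le0$, so $a=0$ and the claim follows. Hence $u$ is $c$-convex, and its contact set is the graph of $T$.

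Let $\psi=u^c$. Since the maximizer is unique, $\partial_t\psi=-\partial_tu\circ T^{-1}$, which is jointly continuous in $(y,t)$. As $D^2_{x,y}c\,DT=W$, equation \eqref{PDE} reads $e^{\partial_tu}\rho=|\det DT|\,\rho^*(T)$. Therefore $T_\#\mu=e^{\partial_t\psi}\eta$, and $\psi$ is a $C^1$ curve with $(\psi,\partial_t\psi)\in\A$.
\end{proof}

\section{Functional Inequalities Independent of the Solution}\label{sec:ineq}

In this section $\e>0$ and $\psi\in C(\Y)$ are arbitrary. We write $u_\e=u_\e[\psi]$ and use the notation \eqref{plan}. For $f,g\in C(\Y)$, define
\[
\bar f(x)=\int f\,dp_x,\qquad e_f(x)=\frac1\e\Var_{p_x}f,\qquad\E(f,g)=\frac1\e\int\Cov_{p_x}(f,g)\,d\mu,
\]
and $\E(f)=\E(f,f)=\int e_f\,d\mu$. Then
\begin{equation}\label{total}
\Var_mf=\Var_\mu\bar f+\e\E(f).
\end{equation}
Differentiating in $x$ gives $\nabla\bar f=\e^{-1}\Cov_{p_x}(f,\nabla_xc)$ and
\begin{equation}\label{We}
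\nabla u_\e=\int\nabla_xc\,dp_x,\qquad W_\e:=D^2u_\e-\int D_x^2c\,dp_x=\frac1\e\Cov_{p_x}(\nabla_xc,\nabla_xc).
\end{equation}
By (H2) and the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
|\nabla u_\e|\le L,\qquad0\le W_\e\le D^2u_\e+\kappa I,\qquad\langle\nabla\bar f,\xi\rangle^2\le e_f\,\langle W_\e\xi,\xi\rangle\quad\forall\xi\in\R^n.
\end{equation}
Here and in Section \ref{sec:exp}, constants depend only on $\Omega,\Lambda,L,\kappa$ unless stated otherwise.

\subsection{John Domains}
We need the case $\alpha=1/2$ of \cite[Theorem 3.2]{DD}. With $\beta=2n/(2n-1)$, it states that every bounded, locally Lipschitz function $G$ on a bounded John domain satisfies
\begin{equation}\label{DD}
\inf_{b\in\R}\|G-b\|_{L^\beta(\Omega)}\le C(\Omega)\int_\Omega d^{1/2}|\nabla G|\,dx.
\end{equation}

\begin{Proposition}\label{prop:sobolev}
For all $f\in C(\Y)$,
\begin{equation}\label{sobolev}
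\Big\|\bar f-\int f\,dm\Big\|_{L^{2\beta}(\mu)}^2\le C_0\,\E(f).
\end{equation}
Consequently $\Var_mf\le(C_0+\e)\E(f)$, and
\begin{equation}\label{nash}
\|f\|^2_{L^2(m)}\le2r\,\E(f)+Cr^{-2n}\|f\|^2_{L^1(m)}\qquad\text{for }\e\le r\le1.
\end{equation}
\end{Proposition}

\begin{proof}
Let $g$ be $\bar f$ minus a median of $\bar f$ with respect to Lebesgue measure. Put
\[
N=\int_\Omega d^{1/2}|g||\nabla g|\,dx<\infty.
\]
The function $G=g|g|$ has median zero. So for any $b$ we have $|G-b|\ge|b|$ on at least half of $\Omega$, and hence $\|G\|_{L^\beta}\le3\|G-b\|_{L^\beta}$. By \eqref{DD},
\begin{equation}\label{gN}
\|g\|_{L^2(\Omega)}^2\le C\|g\|^2_{L^{2\beta}(\Omega)}\le CN.
\end{equation}
The function $d\,g^2$ has bounded gradient and vanishes on $\partial\Omega$. We may therefore integrate by parts, and \eqref{CS} and \eqref{gN} give
\[
\int_\Omega d\,g^2\tr W_\e\le\int_\Omega d\,g^2(\Delta u_\e+n\kappa)\le\int_\Omega\big(Lg^2+2Ld\,|g||\nabla g|+n\kappa d\,g^2\big)\le CN.
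\]
Since $|\nabla g|^2\le e_f\tr W_\e$, it follows that
\[
N^2\le\int_\Omega e_f\,dx\int_\Omega d\,g^2\tr W_\e\,dx\le C\E(f)N.
\]
Thus $N\le C\E(f)$. Now \eqref{gN} gives \eqref{sobolev}, as replacing the median by the mean at most doubles the norm. The Poincar\'e inequality follows from \eqref{total}.

Finally, interpolation between $L^1(\mu)$ and $L^{2\beta}(\mu)$ and Young's inequality give
\[
\Var_\mu\bar f\le C\E(f)^{\frac{2n}{2n+1}}\|f\|_{L^1(m)}^{\frac2{2n+1}}\le r\E(f)+Cr^{-2n}\|f\|^2_{L^1(m)}.
\]
Adding $\e\E(f)+(\int f\,dm)^2$ to both sides proves \eqref{nash}.
\end{proof}

\subsection{Convex Domains}
We find the best constant by reduction to one dimension, a method going back to Payne and Weinberger. We use the localization lemma \cite[Corollary 2.4]{KLS}. It states that if $G_1,G_2$ are continuous on a convex body $K$, with $\int_KG_1=0$ and $\int_KG_2>0$, then there are a segment $x_s=x_0+s(x_1-x_0)$ in $K$ and an affine function $\ell\ge0$ on $[0,1]$ such that
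\[
\int_0^1G_1(x_s)\ell(s)^{n-1}ds=0,\qquad\int_0^1G_2(x_s)\ell(s)^{n-1}ds>0.
\]

\begin{Proposition}\label{prop:convex}
If $\Omega$ is convex, $\rho$ is log-concave and \eqref{D} holds, then
\[
\Var_mf\le(D/4+\e)\,\E(f)\qquad\text{for all }f\in C(\Y).
\]
\end{Proposition}

\begin{proof}
We first verify a standard isoperimetric inequality. Let $\omega$ be a log-concave probability density on $[0,1]$, positive on $(0,1)$, with distribution function $H$. Given $s\in(0,1)$, choose $a$ with $\omega(r)\le\omega(s)e^{a(r-s)}$ for all $r$. Integrating on each side of $s$ and using $z\coth z\ge1$, we obtain
\begin{equation}\label{iso}
\begin{aligned}
\frac{\omega(s)}{H(s)(1-H(s))}&\ge\frac a{1-e^{-as}}+\frac a{e^{a(1-s)}-1}\\
&=\frac a2\coth\frac{as}2+\frac a2\coth\frac{a(1-s)}2\ge\frac1s+\frac1{1-s}\ge4,
\end{aligned}
\end{equation}
with the limiting interpretation when $a=0$.

By \eqref{total}, it suffices to show $\Var_\mu\bar f\le\frac D4\E(f)$. If this fails, there are a convex body $K\subset\Omega$ and a constant $b$ such that $g=\bar f-b$ satisfies $\int_Kg\rho=0$ and $\int_K(g^2-\frac D4e_f)\rho>0$. Localization yields a segment $x_s$ and a log-concave probability density $\omega$, proportional to $\ell^{n-1}\rho(x_s)$, such that $\tilde g(s)=g(x_s)$ satisfies
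\begin{equation}\label{contra}
\Var_\omega\tilde g>\frac D4\int_0^1e_f(x_s)\,\omega(s)\,ds.
\end{equation}
Let $v=x_1-x_0$ and $k(s)=\langle W_\e(x_s)v,v\rangle$. By \eqref{CS}, \eqref{We} and \eqref{D},
\[
\int_0^1k\,ds\le\langle\nabla u_\e(x_1)-\nabla u_\e(x_0),v\rangle+\kappa|v|^2\le D.
\]
Write $\tilde g=\tilde g(0)+\int_0^1\tilde g'(s)\mathbf 1_{(s,1]}\,ds$. Minkowski's inequality, \eqref{iso} and \eqref{CS} give
\[
\sqrt{\Var_\omega\tilde g}\le\int_0^1\sqrt{H(1-H)}\,|\tilde g'|\,ds\le\frac12\int_0^1\sqrt{\omega\,e_f\,k}\,ds\le\Big(\frac D4\int_0^1e_f\,\omega\,ds\Big)^{1/2}.
\]
This contradicts \eqref{contra}.
\end{proof}

\section{Proof of Exponential Convergence}\label{sec:exp}

Fix $(\psi_0,q_0)\in\A$, and let $\psi(t)=S_t\psi_0$ and $u=\psi^c$. Let $\psi_\e,u_\e,q_\e$ be as in Lemma \ref{lem:approx}. The objects $p_x,\pi,m,\E$ now refer to $\psi_\e(t)$. Put $h=e^{-q_\e}=d\eta/dm$, and for $1\le p<\infty$ define
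\[
U_p(t)=\|h-1\|_{L^p(m)},\qquad V_p(t)=\limsup_{\e\to0}U_p(t),\qquad V_\infty(t)=\sup_pV_p(t).
\]
These quantities are nondecreasing in $p$, and $U_1\le2$. They are bounded in time, because $\|q_\e(t)\|\le Q:=\|q_0\|+1$ for small $\e$. The number $Q$ will not enter our final estimates.

\begin{Lemma}\label{lem:diss}
Each $U_p$ is nonincreasing in $t$. For $p\ge2$ and $f_p=\operatorname{sgn}(h-1)|h-1|^{p/2}$,
\begin{equation}\label{diss}
\frac d{dt}U_p^p\le-2\E(f_p).
\end{equation}
\end{Lemma}

\begin{proof}
We have $\partial_tu_\e=-\bar q_\e$ and $\partial_tp_x=\e^{-1}(\bar q_\e(x)-q_\e)p_x$. Hence, for fixed $f$,
\[
\int f\,\partial_tq_\e\,dm=\frac d{dt}\int f\,dm=-\E(f,q_\e).
\]
Let $\Phi\in C^2$ be convex and $\Psi(s)=s\Phi'(s)-\Phi(s)$. Since $m=e^{q_\e}\eta$,
\[
\frac d{dt}\int\Phi(h)\,dm=-\int\Psi(h)\,\partial_tq_\e\,dm=-\E(\Psi(h),\log h).
\]
If $B'=\sqrt{\Phi''}$, the Cauchy-Schwarz inequality gives
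\[
(\Psi(a)-\Psi(b))(\log a-\log b)=\int_b^as\Phi''(s)\,ds\int_b^a\frac{ds}s\ge(B(a)-B(b))^2.
\]
Writing covariances as double integrals, we conclude that $\frac d{dt}\int\Phi(h)\,dm\le-\E(B(h))$. For $\Phi(s)=|s-1|^p$ with $p\ge2$, we have $\E(B(h))=\frac{4(p-1)}p\E(f_p)\ge2\E(f_p)$. Monotonicity for $p<2$ follows by approximating $\Phi$ with smooth convex functions.
\end{proof}

\begin{Lemma}\label{lem:smooth}
For $s\ge0$ and $0<t\le1$, we have $V_\infty(s+t)\le Ct^{-2n}V_1(s)$.
\end{Lemma}

\begin{proof}
Let $p\ge2$ and $\e\le r\le1$. By \eqref{diss} and \eqref{nash}, at all times after $s$,
\[
\frac d{dt}U_p^p\le-\frac1r\Big(U_p^p-Cr^{-2n}U_{p/2}(s)^p\Big).
\]
Choose $r$ so that $e^{-t/(2r)}=2^{-2n-1}$, integrate over $[s+t/2,s+t]$, and let $\e\to0$. For $Z(t)=t^{2n}V_p(s+t)^p$ we obtain
\[
Z(t)\le\tfrac12Z(t/2)+CV_{p/2}(s)^p,\qquad0<t\le1,
\]
with $C$ independent of $p$. Since $Z$ is bounded, $\sup Z\le2CV_{p/2}(s)^p$. In other words,
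\[
V_p(s+t)\le(2Ct^{-2n})^{1/p}\,V_{p/2}(s).
\]
Apply this successively with $p=2^j$ and time increments $2^{-j}t$, for $j=1,2,\dots$. The lemma follows from $\sum2^{-j}=1$, $\sum j2^{-j}<\infty$, and monotonicity in time.
\end{proof}

\begin{Lemma}\label{lem:speed}
If $V_\infty(s)<1/2$, then $\|u(t)-u(s)\|\le2\int_s^tV_\infty(r)\,dr$ for all $t\ge s$.
\end{Lemma}

\begin{proof}
Since $|\log h|\le2|h-1|$ for $h\ge1/2$, Jensen's inequality gives
\[
\|\partial_tu_\e\|_{L^p(\mu)}\le\|\log h\|_{L^p(m)}\le2U_p+Q\,m(\{h<1/2\})^{1/p}.
\]
For every $k$ we have $m(\{h<1/2\})\le(2U_k)^k$. At each time after $s$ we have $2V_\infty<1$, so this measure tends to zero with $\e$. Integrate in time, let $\e\to0$ using Fatou's lemma, and then let $p\to\infty$.
\end{proof}

The next proposition reduces all of our upper bounds to an $L^2$ estimate.

\begin{Proposition}\label{prop:reduction}
Suppose there are $M,\sigma>0$ such that, for every $(\psi_0,q_0)\in\A$,
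\begin{equation}\label{L2}
V_2(t)\le Me^{-\sigma(t-s)}V_2(s)\qquad\text{for }0\le s\le t.
\end{equation}
Then every weak solution converges to a Kantorovich potential, and \eqref{main} holds with this $\sigma$. The constants $C,t_0$ depend only on $M,\sigma,\Omega,\Lambda,L,\kappa$.
\end{Proposition}

\begin{proof}
First let $(\psi_0,q_0)\in\A$. Lemma \ref{lem:smooth} and $V_1\le2$ give $V_\infty(1)\le C$. The same lemma gives $V_\infty(t)\le CV_2(t-1)$. Together with \eqref{L2}, this yields
\begin{equation}\label{Vinf}
V_\infty(t)\le Ce^{-\sigma t}\qquad\text{for }t\ge1.
\end{equation}
Choose $t_0\ge1$ so that the right side is less than $1/2$ at $t_0$. By Lemma \ref{lem:speed}, $u(t)$ converges uniformly to some $u^\infty$, and both estimates in \eqref{main} hold from time $t_0$ on. Let $\psi^\infty=(u^\infty)^c$.

For any $f\in C(\Y)$ we have $\int c\,d\pi\le\int f^cd\mu+\int f\,dm$. Hence \eqref{entropy} implies
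\[
\int u_\e\,d\mu+\int\psi_\e\,d\eta\le J(f)+\|\psi_\e-f\|\,U_1.
\]
Letting $\e\to0$ and then $t\to\infty$ shows that $\psi^\infty$ minimizes $J$. So $u^\infty$ is a Kantorovich potential, and is stationary. Thus $\max(u(t)-u^\infty)$ decreases to $0$ and $\min(u(t)-u^\infty)$ increases to $0$. It follows that $\|u(t)-u^\infty\|\le\osc(u(t)-u^\infty)\le C(\Omega)L$, which covers the times $t\le t_0$.

None of the constants depends on $(\psi_0,q_0)$. Since $S_t$ is nonexpansive and $J$ is continuous, the conclusions extend to all $c$-convex initial data by Lemma \ref{lem:resolvent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence was shown in Section \ref{sec:prelim}. Let $\sigma=1/C_0$ in general, and $\sigma=4/D$ in the log-concave case. By Propositions \ref{prop:sobolev} and \ref{prop:convex}, $U_2^2=\Var_mh\le(\sigma^{-1}+\e)\E(h)$. So \eqref{diss} with $p=2$ gives \eqref{L2} with $M=1$, and Proposition \ref{prop:reduction} applies.

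To see that $4$ is optimal, take $\Omega=(-\frac12,\frac12)^n$, $\rho=1$, $c=\langle x,y\rangle$, and $\eta=\frac12(\delta_{e_1/2}+\delta_{-e_1/2})$. Then \eqref{D} holds with $\kappa=0$ and $D=1$. Write $\psi_\pm=\psi(\pm e_1/2)$ and $z=\psi_+-\psi_-$. When $|z|<\frac12$, the contact set pairs $\{x_1\ge z\}$ with $e_1/2$ and $\{x_1\le z\}$ with $-e_1/2$. Hence the solutions of $\partial_t\psi_\pm=\log(1\mp2z)$ satisfy $(\psi,\partial_t\psi)\in\A$, and they obey
\[
\partial_tz=\log\frac{1-2z}{1+2z}=-4z+O(z^3).
\]
If $0<z(0)<\frac12$, then $e^{4t}z(t)$ has a positive limit. Since $\|u(t)-u^\infty\|\ge z(t)/2$, no rate larger than $4$ is possible.
\end{proof}

\begin{Remark}
The same $\sigma$ controls the Sinkhorn iterates $\psi_{k+1}=F_\e\psi_k$, for every $\e$ and from the first step; compare \cite{CDV}. Let $h_k=d\eta/dm_k$ and $\chi_k=\Var_{m_k}h_k$. Since $p_x^{k+1}=h_kp_x^k/\bar h_k(x)$, the function $h_{k+1}$ is the conditional expectation of $\bar h_k$ given $y$ under $\pi_{k+1}$. Jensen's inequality and \eqref{total} then give $\chi_{k+1}\le\chi_k-\e\E(h_k)\le\chi_k/(1+\sigma\e)$.
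\end{Remark}

\section{The Exact Rate for a Regular Stationary Solution}\label{sec:exact}

Assume now that the Kantorovich potential is regular. Constants in this section may depend on $\mu,\eta,c$, but not on the initial datum. We keep the notation of Section \ref{sec:exp} and set
\[
w=u_\e-u^\infty,\qquad\phi=\psi_\e-\psi^\infty,\qquad b(x)=\Big(\int|y-T^\infty(x)|^2dp_x(y)\Big)^{1/2}.
\]
By \eqref{We},
\begin{equation}\label{wb}
|\nabla w|\le Cb,\qquad|W_\e-W_\infty-D^2w|\le Cb.
\end{equation}
We write $o(1)$ for quantities that tend to zero with $\e$, uniformly on bounded time intervals.

\begin{Lemma}\label{lem:quad}
We have $\displaystyle\int b^2d\mu+\int|w+\phi\circ T^\infty|\,d\mu\le C\|\phi\|\,U_1+o(1)$.
\end{Lemma}

\begin{proof}
Let $P(x,y)=u^\infty(x)+\psi^\infty(y)-c(x,y)$. The function $P(\cdot,T^\infty(x'))$ vanishes only at $x'$, where it has zero gradient and Hessian $W_\infty(x')>0$. By Taylor's formula and compactness, $|y-T^\infty(x)|^2\le CP(x,y)$. Thus $\int b^2d\mu\le C\int P\,d\pi$. Next, let $j=w+\phi\circ T^\infty$. Then
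\[
j=u_\e+\psi_\e\circ T^\infty-c(\cdot,T^\infty)\ge u_\e-\psi_\e^c\ge-o(1).
\]
By \eqref{entropy}, $\int P\,d\pi\le-\int w\,d\mu-\int\phi\,dm$. Also $\int j\,d\mu=\int w\,d\mu+\int\phi\,d\eta$, since $T^\infty_\#\mu=\eta$. Adding these gives $\int P\,d\pi+\int j\,d\mu\le\|\phi\|U_1$, and the lemma follows.
\end{proof}

The matrices $W_\e$ need not be pointwise close to $W_\infty$. They nevertheless have almost the same spectral gap from below, because only their integrals against certain vector fields matter.

\begin{Proposition}\label{prop:gap}
For all $f\in C(\Y)$,
\[
\Var_mf\le\Big(\lambda_1^{-1}+C\|b\|_{L^2(\mu)}^{2/(n+2)}+\e\Big)\E(f).
\]
\end{Proposition}

\begin{proof}
Let $g=\bar f-\int\bar f\,d\mu$. Solve $-\dv(\rho W_\infty^{-1}\nabla\zeta)=\rho g$ with the boundary condition in \eqref{eigen}, and put $\xi=W_\infty^{-1}\nabla\zeta$. Then $\xi\in C^1(\Ob)$ is tangent to $\partial\Omega$. The $H^2$ estimate for the Neumann problem and the definition of $\lambda_1$ give
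\[
\|\xi\|_{H^1}\le C\|g\|_{L^2(\mu)},\qquad\int\langle W_\infty\xi,\xi\rangle\,d\mu\le\lambda_1^{-1}\|g\|^2_{L^2(\mu)}.
\]
By \eqref{CS},
\begin{equation}\label{dual}
\|g\|_{L^2(\mu)}^4=\Big(\int\langle\xi,\nabla\bar f\rangle\,d\mu\Big)^2\le\E(f)\int\langle W_\e\xi,\xi\rangle\,d\mu.
\end{equation}
As $\langle\xi,\nu\rangle=0$, there is no boundary term in the identity $\int\rho\,\xi^i\xi^jw_{ij}=-\int w_j\,\partial_i(\rho\,\xi^i\xi^j)$. Using \eqref{wb}, H\"older's inequality and the embedding $H^1\subset L^{2(n+2)/n}$, we find
\[
\int\langle(W_\e-W_\infty)\xi,\xi\rangle\,d\mu\le C\int b\,|\xi|\,(|\xi|+|D\xi|)\,dx\le C\|b\|_{L^{n+2}}\|g\|^2_{L^2(\mu)}.
\]
Since $b\le\operatorname{diam}\Omega^*$, we have $\|b\|_{L^{n+2}}\le C\|b\|_{L^2}^{2/(n+2)}$. Insert these bounds into \eqref{dual} and use \eqref{total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{The upper bound.} By Lemma \ref{lem:quad} and Theorem \ref{thm:main}, $\int b^2d\mu\le Ce^{-\sigma t}+o(1)$ for some $\sigma>0$. Proposition \ref{prop:gap} and \eqref{diss} then give
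\begin{equation}\label{L2sharp}
V_2(t)\le V_2(s)\exp\Big(-\int_s^t\big(\lambda_1-Ce^{-\sigma r/(n+2)}\big)dr\Big)\le Ce^{-\lambda_1(t-s)}V_2(s).
\end{equation}
By Proposition \ref{prop:reduction} and its proof, \eqref{main} and \eqref{Vinf} hold with the rate $\lambda_1$.

\emph{The leading term.} Let $\varphi$ solve \eqref{eigen} with eigenvalue $\lambda\ge0$. Since $D^2_{x,y}c\,DT^\infty=W_\infty$, we have $T^\infty\in C^{2,\alpha}$ and $W_\infty\in C^{1,\alpha}$. By Schauder theory, $\varphi$ and $\tilde\varphi=\varphi\circ(T^\infty)^{-1}$ are $C^2$ up to the boundary. With $\xi=W_\infty^{-1}\nabla\varphi$, Taylor's formula gives
\[
\tilde\varphi(y)-\tilde\varphi(T^\infty(x))=\big\langle\xi(x),\nabla_xc(x,y)-\nabla_xc(x,T^\infty(x))\big\rangle+O(|y-T^\infty(x)|^2).
\]
Here and below, implied constants may depend on $\varphi$. Integrating against $\pi$, we get
\[
\int\tilde\varphi\,d(m-\eta)=\int\langle\xi,\nabla w\rangle\,d\mu+O(\|b\|_{L^2}^2)=\lambda\int\varphi w\,d\mu+O(\|b\|_{L^2}^2).
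\]
Let $a_\e(t)=-\int\tilde\varphi\,\phi\,d\eta$. By Lemma \ref{lem:quad},
\begin{equation}\label{mode}
\Big|\int\varphi w\,d\mu-a_\e\Big|+\Big|\int\tilde\varphi\,d(m-\eta)-\lambda a_\e\Big|\le C_\varphi\|\phi\|U_1+o(1).
\end{equation}
On the other hand, $e^{q_\e}-1-q_\e\ge0$ and
\[
\int(e^{q_\e}-1-q_\e)\,d\eta=\int(1-h+h\log h)\,dm\le U_2^2.
\]
Therefore $a_\e'=-\int\tilde\varphi\,q_\e\,d\eta=-\lambda a_\e+O(\|\phi\|U_1+U_2^2)+o(1)$. Put
\[
a(t)=-\int\tilde\varphi\,(\psi(t)-\psi^\infty)\,d\eta,\qquad\mathcal R(t)=\|u(t)-u^\infty\|\,V_1(t)+V_2(t)^2.
\]
Letting $\e\to0$, and using \eqref{wb} and Lemma \ref{lem:quad} for the gradient bound, we obtain
\begin{gather}
|e^{\lambda t}a(t)-e^{\lambda s}a(s)|\le C_\varphi\int_s^te^{\lambda r}\mathcal R(r)\,dr,\label{ode}\\
\Big|\int\varphi\,(u(t)-u^\infty)\,d\mu-a(t)\Big|\le C_\varphi\mathcal R(t),\qquad\|\nabla(u(t)-u^\infty)\|_{L^2}^2\le C\mathcal R(t).\label{H1}
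\end{gather}
For $t\ge1$ we have $\mathcal R(t)\le Ce^{-2\lambda_1t}$, uniformly in the initial datum. With this bound in place of $\mathcal R$, and for $t\ge s\ge1$, \eqref{ode} and \eqref{H1} extend by density to all weak solutions.

If $\lambda=\lambda_1$, then \eqref{ode} shows that $e^{\lambda_1t}a(t)$ converges. If $\lambda>\lambda_1$, it shows that $e^{\lambda_1t}a(t)\to0$. The latter also holds for $\lambda=0$, since letting $t\to\infty$ in \eqref{ode} gives $|a(s)|\le Ce^{-2\lambda_1s}$. By \eqref{H1}, the functions $e^{\lambda_1t}(u(t)-u^\infty)$ are bounded in $H^1$, and their coefficients in an eigenbasis have these same limits. By Rellich's theorem they converge in $L^2(\mu)$ to an element of the $\lambda_1$-eigenspace.

\emph{Optimality.} Take $\lambda=\lambda_1$ and $\int\varphi^2d\mu=1$. For small $\delta>0$, let $q_0=\log(1+\delta\tilde\varphi)$. Then $e^{q_0}\eta$ is a probability measure, so Kantorovich duality provides $\psi_0$ with $(\psi_0,q_0)\in\A$. For this datum $V_\infty(0)\le C\delta$. By \eqref{L2sharp} and Lemma \ref{lem:smooth}, $V_\infty(t)\le C\delta e^{-\lambda_1t}$ for all $t\ge0$. Lemma \ref{lem:speed} gives the same bound for $\|u(t)-u^\infty\|$, so $\mathcal R(t)\le C\delta^2e^{-2\lambda_1t}$. At $t=0$, \eqref{mode} yields $\lambda_1a(0)=\delta+O(\delta^2)$. By \eqref{ode} and \eqref{H1},
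\[
\lim_{t\to\infty}e^{\lambda_1t}\int\varphi\,(u(t)-u^\infty)\,d\mu=\frac\delta{\lambda_1}+O(\delta^2),
\]
which is nonzero for small $\delta$.
\end{proof}

\begin{Remark}
The constant $4$ in Theorem \ref{thm:main} remains optimal among smooth positive target densities. Take $\Omega=\Omega^*=(-\frac12,\frac12)$, $\rho=1$ and $c=xy$, so that $D=1$ and $W_\infty=(T^\infty)'$. Testing the Rayleigh quotient of \eqref{eigen} with $T^\infty$ gives $\lambda_1\le1/\Var_\eta(y)$. This tends to $4$ as $\eta$ concentrates equally at the two endpoints.
\end{Remark}

\end{document}
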